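\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{defi}{\medskip\noindent{\sc Definition}. }{\goodbreak\medskip}
\newenvironment{remks}{\noindent{\sc Remarks}. }{\goodbreak\vskip10pt}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\A{\mathbb{A}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\ca{\mathcal{A}}
\def\cg{\mathcal{G}}
\def\ch{\mathcal{H}}
\def\cl{\mathcal{L}}
\def\cm{\mathcal{M}}
\def\cv{\mathcal{V}}

\begin{document}

\title[Denjoy sub-systems and horseshoes: short proofs]{Denjoy sub-systems and horseshoes: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.-C.~Arnaud proved that every horseshoe contains a continuous family of weak Denjoy sub-systems indexed by their rotation numbers. She also proved that the Aubry-Mather sets of a twist map lie in a horseshoe when their rotation numbers are close, on one side, to that of a hyperbolic rational one. We give short proofs of both theorems. The first uses only the circular order of finitely many points. The second needs no rectangles, invariant manifolds or Green bundles, and gives a horseshoe for the map itself instead of an iterate.
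\end{abstract}

\maketitle

\section{Introduction and Main Results.}

Having found how stable and unstable curves cross each other, Poincar\'e declined to draw the result \cite{Poi}.

\medskip
{\em On sera frapp\'e de la complexit\'e de cette figure, que je ne cherche m\^eme pas \`a tracer.}
\medskip

Horseshoes are the usual way to describe that figure. In \cite{Arn}, Arnaud relates them to Cantor sets with Denjoy dynamics in two directions:
\begin{itemize}
\item a horseshoe contains a continuous family of such sets (Theorem \ref{T2});
\item many Aubry-Mather sets are contained in horseshoes (Theorem \ref{T3}).
\end{itemize}
Our purpose is to simplify the proofs of these two results. We also prove the preliminary Theorem \ref{T1}, so that the three theorems of \cite{Arn} are established here, with the numbers they have in the arXiv version. No result of \cite{Arn} is used.

\begin{defi}
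A {\em horseshoe} for $f:M\to M$ is an invariant set on which $f$ is topologically conjugate to a non-trivial transitive subshift of finite type. This means the shift on the bi-infinite paths of a finite, strongly connected, oriented graph that is not a single cycle. A {\em $\sigma_2$-horseshoe} is one conjugate to the shift $\sigma$ on $\Sigma_2=\{0,1\}^\Z$.
\end{defi}

A {\em Denjoy example} is a non-minimal orientation preserving homeomorphism of $\T=\R/\Z$ with irrational rotation number. Its minimal set $K$ is a Cantor set, and we call the components of $\T\setminus K$ its {\em gaps}.

\begin{defi}
A {\em weak Denjoy sub-system} (WDS) for a homeomorphism $f$ of $M$ is a triplet $(K,j,h)$, where $h$ is a Denjoy example with minimal set $K$ and $j:K\to M$ is a continuous injection such that $j\circ h_{|K}=f\circ j$. Two WDS with the same image $j(K)$ are {\em equivalent}.
\end{defi}

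The map $j$ carries the circular order of $K$ to an order $\prec_K$ on $j(K)$. Its {\em graph} $\cg(\prec_K)\subset M^3$ is the compact set of the triplets $(j(x),j(y),j(z))$ such that $x,y,z\in K$ are positively ordered or two of them coincide. Two WDS are {\em close} when their images are close and, after reversing one order if necessary, their graphs are close, both for the Hausdorff distance.

\begin{theorem}\label{T1}
If $(K_1,j_1,h_1)$ and $(K_2,j_2,h_2)$ are equivalent WDS for $f$, then $h_1$ and $h_2$ are conjugate by a homeomorphism of $\T$, and the orders $\prec_{K_1}$ and $\prec_{K_2}$ are equal or opposite.
\end{theorem}

So the {\em rotation number} of a WDS, which is that of $h$ up to sign, depends only on its image. The ideas here are classical (see Markley \cite{Mar} and Mather \cite{Mat}), and our only change to the argument of \cite{Arn} is to build the conjugacy directly.

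\begin{theorem}\label{T2}
Let $\ch$ be a horseshoe for a homeomorphism $f$ of a manifold $M$. There are $N\ge1$ and a continuous map $r\mapsto(K_r,j_r,h_r)$, defined on $(\T\setminus\Q)/{x\sim-x}$, such that
\begin{itemize}
\item $(K_r,j_r,h_r)$ is a WDS for $f^N$ with rotation number $r$;
\item $j_r(K_r)\subset\ch$.
\end{itemize}
For a $\sigma_2$-horseshoe one can take $N=1$.
\end{theorem}

We use the same Sturmian family as \cite{Arn}. The coding goes back to Morse and Hedlund \cite{MH,Hed}, and the description of its words by arcs of the circle is classical \cite{Fog}. Families of Denjoy minimal sets in shifts and horseshoes were studied by Hockett and Holmes \cite{HH} and by Boyland \cite{Boy}.

The proof of continuity in \cite{Arn} uses minimality and the number of words of a Sturmian sequence, and treats first the sets and then the orders. Here both are controlled at once by the circular order of $2n+2$ points. Injectivity of the coding comes from the sole fact that $K$ has empty interior.

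\medskip
We turn to an exact symplectic twist map $f$ of $\A=\T\times\R$. We fix a lift $F$ and a $C^2$ generating function $S$, so that $\partial_1\partial_2S<0$ and
$$F(x,y)=(x',y')\iff y=-\partial_1S(x,x')\ \text{ and }\ y'=\partial_2S(x,x').$$
An orbit, with lifted abscissae $(x_k)$, is {\em minimizing} (resp.\ {\em locally minimizing}) if each of its finite segments is a minimum (resp.\ a local minimum) of the action $\sum S(x_k,x_{k+1})$ with fixed ends. It has {\em no conjugate points} if no $Df^n$, $n\neq0$, sends a non-zero vertical vector based on the orbit to a vertical vector. An {\em Aubry-Mather set} is a compact invariant ordered set of minimizing orbits.

Let $\cm$ be the union of the minimizing orbits, and let $r=p/q$ be irreducible, with $q\geq1$. We need the following standard facts \cite[\S\S3, 5, 7]{Ban}.
\begin{itemize}
\item[(M1)] The set $\cm$ is closed, and the rotation number $\rho:\cm\to\R$ is continuous and proper.
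\item[(M2)] If $z\in\cm$ and $\rho(z)>r$, then $\pi_1F^q(\tilde z)>\pi_1(\tilde z)+p$.
\item[(M3)] The set $\ca_r^+=\{z\in\cm;\ \rho(z)=r,\ \pi_1F^q(\tilde z)\ge\pi_1(\tilde z)+p\}$ is an Aubry-Mather set: $\pi_1$ is injective on $\tilde\ca_r^+$, and $F$ preserves the resulting order. The map $T=F^q-(p,0)$ has fixed points in $\tilde\ca_r^+$, and strictly between two consecutive ones there is a point of $\tilde\ca_r^+$.
\end{itemize}
Reversing the inequalities in (M2) and (M3) defines $\ca_r^-$ and gives its properties.

\begin{theorem}\label{T3}
Let $r\in\Q$. Assume that $\ca_r^+$ (resp.\ $\ca_r^-$) is uniformly hyperbolic, and let $\cv$ be a neighbourhood of it. There are a horseshoe $\ch$ for $f$ and $\varepsilon>0$ such that
\begin{itemize}
\item $\ca_r^+\subset\ch\subset\cv$ (resp.\ $\ca_r^-\subset\ch\subset\cv$);
\item $\ch$ contains every Aubry-Mather set with rotation number in $(r,r+\varepsilon)$ (resp.\ $(r-\varepsilon,r)$);
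\item the orbits in $\ch$ have no conjugate points and are locally minimizing.
\end{itemize}
\end{theorem}

\begin{remks}
\begin{itemize}
\item The statement in \cite{Arn} gives a horseshoe for some $f^N$. Here $N=1$, and $\ch$ is hyperbolic and locally maximal.
\item The proof in \cite{Arn} counts the heteroclinic orbits of $\ca_r^+$, develops a theory of rectangle partitions, and adjusts rectangles and transition times along the heteroclinic cycle. We only check that $\ca_r^+$ is infinite, totally disconnected and chain transitive, and then code nearby orbits by their itineraries (Proposition \ref{PA}).
\item Apart from transitivity, Proposition \ref{PA} is due to Anosov \cite{Ano}; the same argument is written in \cite[Lemma 2.7]{Kaw}. Obtaining horseshoes by shadowing is also classical \cite{Pal}. What we add is that this argument replaces the whole geometric construction of \cite{Arn}. We give its proof in full, together with that of the shadowing lemma.
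\item For the last point we keep Arnaud's idea of using the continuity of the unstable bundle. The Green bundles are replaced by one truncation of a Jacobi field. For the Jacobi operator of a twist map, see \cite{AMB,BM}.
\item By Le Calvez \cite{LeC}, a generic twist map satisfies the hypothesis for every rational $r$. This is how \cite{Arn} obtains its generic corollary.
\end{itemize}
\end{remks}

\subsection{Notations}
We write $\pi_1$ for the first projection of $\A$ or $\R^2$, and a tilde for a lift to $\R^2$. For a set $W$, we put $\Lambda(W)=\bigcap_{k\in\Z}f^k(W)$. A {\em $\delta$-pseudo-orbit} is a sequence, finite or not, with $d(f(z_k),z_{k+1})\le\delta$. An invariant set is {\em chain transitive} if, for every $\delta>0$, any of its points can be joined to any other by a $\delta$-pseudo-orbit in the set.

We use the following textbook facts about a compact hyperbolic set $A$ of a $C^1$ diffeomorphism \cite[\S6.4]{KH}.
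\begin{itemize}
\item[(H1)] The splitting $E^s\oplus E^u$ is continuous, and $f_{|A}$ has an {\em expansivity constant} $c>0$: two points of $A$ whose iterates are at distance at most $c$ at all times are equal.
\item[(H2)] The set $A$ has a compact neighbourhood $W$ such that $\Lambda(W)$ is hyperbolic.
\end{itemize}

\section{Proof of Theorem \ref{T1}}

The homeomorphism $\varphi=j_2^{-1}\circ j_1:K_1\to K_2$ conjugates $h_1$ to $h_2$. Let $k_i$ be Poincar\'e's monotone semi-conjugacy from $h_i$ to a rotation. It maps $K_i$ onto $\T$, and identifies two distinct points of $K_i$ exactly when they bound a gap. The iterates of a gap are disjoint and rotations are isometries, so this happens exactly when the two points are forward asymptotic. Since $\varphi$ and $\varphi^{-1}$ preserve that property, there is a homeomorphism $\psi$ of $\T$ with $\psi\circ k_1=k_2\circ\varphi$ on $K_1$. Replacing the second WDS by its mirror image under $x\mapsto-x$ if necessary, we assume that $\psi$ preserves the orientation.

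Then $\varphi$ preserves the order of every triplet whose three images by $k_1$ are distinct. Such triplets are dense in $K_1^3$, because $K_1$ is perfect and $k_1$ is at most two-to-one on it. By continuity $\varphi$ preserves the circular order, that is, ${\prec_{K_1}}={\prec_{K_2}}$.

In particular $\varphi$ induces a bijection between the gaps. On one gap of each $h_1$-orbit of gaps, extend $\varphi$ by an increasing homeomorphism onto the corresponding gap. On the other gaps, extend it by the rule $\varphi\circ h_1=h_2\circ\varphi$. The result is an order preserving bijection of $\T$, hence a homeomorphism, and it conjugates $h_1$ to $h_2$. \qed

\section{Proof of Theorem \ref{T2}}

\subsection{Embedding the full shift}
In the graph that defines $\ch$, some vertex has two outgoing edges. Complete them to loops $a$ and $b$ at this vertex. The loops $ab$ and $ba$ are distinct and have the same length $N$. Substituting them for $0$ and $1$ gives a continuous injection $e:\Sigma_2\to\ch$ with $e\circ\sigma=f^N\circ e$. For a $\sigma_2$-horseshoe, we take for $e$ the conjugacy, and $N=1$.

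\subsection{The family}
We identify the parameter space with $(0,\frac12)\setminus\Q$. For $\alpha$ in this set, Denjoy's construction \cite[\S12.2]{KH} gives an example $h_\alpha$ with rotation number $\alpha$ whose minimal set $K_\alpha$ has a single orbit of gaps. Choose $g_0\notin K_\alpha$ and put $g_k=h_\alpha^k(g_0)$. Each gap contains exactly one $g_k$, and the points $g_k$ are in the same circular order as the points $k\alpha$. Define $\ell_\alpha:K_\alpha\to\Sigma_2$ by
$$\ell_\alpha(x)_k=0\iff x\text{ lies in the positively oriented arc from }g_{-k}\text{ to }g_{1-k}.$$
This map is continuous because no $g_k$ is in $K_\alpha$, and it satisfies $\ell_\alpha\circ h_\alpha=\sigma\circ\ell_\alpha$.

It is also injective. If $x\neq y$ are in $K_\alpha$, each of the two components of $\T\setminus\{x,y\}$ contains a gap, because $K_\alpha$ has empty interior. So the sequence $(g_k)$ visits both components, and for some $k$ the points $g_{-k}$ and $g_{1-k}$ are in different ones. These two points then separate $x$ from $y$, which gives $\ell_\alpha(x)_k\neq\ell_\alpha(y)_k$.

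Thus, with $j_\alpha=e\circ\ell_\alpha$, the triplet $(K_\alpha,j_\alpha,h_\alpha)$ is a WDS for $f^N$ with rotation number $\alpha$ and image in $\ch$.

\subsection{Continuity}
Fix $\alpha$ and $\varepsilon>0$. Choose $n$ such that sequences which agree on $[-n,n]$ have $\varepsilon$-close images by $e$. The points $g_{-n},\dots,g_{n+1}$ cut the circle into $2n+2$ open arcs, which we number in the positive direction from $g_0$. Each arc meets $K_\alpha$, since its ends are in different gaps. By the definition of $\ell_\alpha$, the word $(\ell_\alpha(x)_k)_{|k|\le n}$ is determined by the number of the arc containing $x$ and by the circular order of $g_{-n},\dots,g_{n+1}$.

That order is the order of the distinct points $-n\alpha,\dots,(n+1)\alpha$, so it is the same for every irrational $\beta$ close to $\alpha$. For such a $\beta$, choose a point of $K_\beta$ in each of its arcs. Let $\phi:K_\alpha\to K_\beta$ send all the points of the $i$th arc for $\alpha$ to the point chosen in the $i$th arc for $\beta$. Then
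\begin{itemize}
\item $\ell_\beta(\phi(x))$ and $\ell_\alpha(x)$ agree on $[-n,n]$, so $j_\beta(\phi(x))$ is $\varepsilon$-close to $j_\alpha(x)$;
\item $\phi$ sends a triplet that is positively ordered or has a repetition to another such triplet.
\end{itemize}
Hence $j_\alpha(K_\alpha)$ lies within $\varepsilon$ of $j_\beta(K_\beta)$, and $\cg(\prec_{K_\alpha})$ lies within $\varepsilon$ of $\cg(\prec_{K_\beta})$ for the sup distance on $M^3$. The same construction works from $K_\beta$ to $K_\alpha$, so both Hausdorff distances are at most $\varepsilon$. \qed

\section{Proof of Theorem \ref{T3}}

We treat $A=\ca_r^+$. For $\ca_r^-$, exchange left and right.

\subsection{The dynamics on $A$}

\begin{lemma}\label{L1}
The set $A$ is infinite, chain transitive and totally disconnected.
\end{lemma}

\begin{proof}
The set $A$ is hyperbolic for $f^q$; let $c$ be an expansivity constant for $f^q_{|A}$. Then $f^q$ has finitely many fixed points in $A$, so the fixed points of $T$ in $\tilde A$ form an increasing sequence $(w_i)_{i\in\Z}$, invariant by integer translations. If $z\in\tilde A$ and $w_i<z<w_{i+1}$, the sequence $T^kz$ is strictly increasing. It therefore tends to $w_i$ as $k\to-\infty$ and to $w_{i+1}$ as $k\to+\infty$. By (M3) there is such a $z$ for every $i$, so $A$ is infinite.

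To join two points of $A$ by a pseudo-orbit, follow the orbit of the first until it is near a periodic point. Then follow these heteroclinic orbits around the annulus, and finish along the orbit of the second.

For $z$ as above, choose $m$ such that the intervals $[w_i,T^{-m}z]$ and $[T^mz,w_{i+1}]$ of $\tilde A$ have diameter less than $c$. If $z'\in\tilde A$ is close to $z$, then $T^{-1}z<z'<Tz$. So for $|k|>m$, the points $T^kz$ and $T^kz'$ lie together in one of these two intervals. They are also $c$-close for $|k|\le m$ if $z'$ is close enough to $z$, and then $z'=z$. Thus all but finitely many points of $A$ are isolated, and $A$ is totally disconnected.
\end{proof}

\subsection{Absence of conjugate points}

\begin{lemma}\label{L2}
The set $A$ has a neighbourhood $V$ such that the orbits contained in $V$ have no conjugate points and are locally minimizing.
\end{lemma}

\begin{proof}
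Along the orbit of a point $z$, with abscissae $(x_k)$, the Hessian of the action is the symmetric operator
$$(L\xi)_k=a_k\xi_k-b_{k-1}\xi_{k-1}-b_k\xi_{k+1},$$
where $a_k=\partial_2^2S(x_{k-1},x_k)+\partial_1^2S(x_k,x_{k+1})$ and $b_k=-\partial_1\partial_2S(x_k,x_{k+1})>0$. To $v\in T_z\A$ we associate the Jacobi field $\xi_k=D\pi_1(Df^kv)$. Differentiating the relations that define $F$ shows that $L\xi=0$, and that $\xi_0=\xi_1=0$ only if $v=0$.

Take $W$ as in (H2). Since $f$ preserves the area, $E^u$ is a line field on $\Lambda(W)$. We claim that every $z\in A$ has the property
\begin{equation}\label{pos}
\xi_0\,\xi_1>0\quad\text{for every }v\in E^u(z)\setminus\{0\}.
\end{equation}
Indeed, $L$ is bounded on $\ell^2(\Z)$ because $A$ is compact, and $L\ge0$ because the orbit is minimizing. Put $\eta_k=\xi_k$ for $k\le0$ and $\eta_k=0$ for $k>0$. As $v$ is unstable, $\eta\in\ell^2(\Z)$. The only terms of $L\eta$ that can be non-zero are
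$$(L\eta)_0=b_0\xi_1\qquad\text{and}\qquad(L\eta)_1=-b_0\xi_0 .$$
So $L\eta\neq0$. Since $L\geq0$, this forces $0<\langle L\eta,\eta\rangle=b_0\xi_0\xi_1$, which is \eqref{pos}.

By continuity of $E^u$, there is a neighbourhood $V\subset W$ of $A$ such that \eqref{pos} holds on $V\cap\Lambda(W)$. Along an orbit contained in $V$, a non-zero unstable vector thus gives a solution $u$ of $Lu=0$ with $u_ku_{k+1}>0$ for all $k$. Substituting $a_k=(b_{k-1}u_{k-1}+b_ku_{k+1})/u_k$, we obtain Jacobi's identity
$$\langle L\eta,\eta\rangle=\sum_k b_ku_ku_{k+1}\Big(\frac{\eta_{k+1}}{u_{k+1}}-\frac{\eta_k}{u_k}\Big)^2$$
for every finitely supported $\eta$. The right side is positive unless $\eta=0$. So every segment of the orbit is a critical point of the action with positive definite Hessian, hence a local minimum. A pair of conjugate points would give a non-zero Jacobi field that vanishes at two times. Its truncation $\eta\neq0$ between these times would satisfy $\langle L\eta,\eta\rangle=0$, which is impossible.
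\end{proof}

\subsection{End of the proof}
By Lemma \ref{L1}, we can apply Proposition \ref{PA} to $A$ and to the neighbourhood $V\cap\cv$, with $V$ as in Lemma \ref{L2}. We obtain a neighbourhood $U\subset V\cap\cv$ of $A$ such that $\ch=\Lambda(U)$ is a horseshoe for $f$. This gives the first and third points of the theorem.

For the second, it is enough to find $\varepsilon>0$ such that every $z\in\cm$ with $\rho(z)\in(r,r+\varepsilon)$ is in $U$, because these points form an invariant set. If there were no such $\varepsilon$, there would be points $z_n\in\cm\setminus U$ with $\rho(z_n)>r$ and $\rho(z_n)\to r$. By (M1), they accumulate at some $z\in\cm$ with $\rho(z)=r$. By (M2), $\pi_1F^q(\tilde z)\ge\pi_1(\tilde z)+p$. So $z\in A$, and this contradicts that $U$ is a neighbourhood of $A$. \qed

\appendix
\section{Horseshoes from itineraries}

Here $f$ is a $C^1$ diffeomorphism of $\A$ and $A$ is a compact hyperbolic set for $f$.

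\subsection{The shadowing lemma}
The following statement is standard \cite[Theorem 18.1.2]{KH}. We recall its usual proof for completeness.

\begin{lemma}\label{LS}
For every $\varepsilon>0$ there is $\delta>0$ such that, for every $\delta$-pseudo-orbit $(z_k)_{k\in\Z}$ in $A$, some $z\in\A$ satisfies $d(f^k(z),z_k)\le\varepsilon$ for all $k$.
\end{lemma}

\begin{proof}
Let $M_k$ be the block diagonal part of $Df(z_k)$ for the splittings at $z_k$ and $z_{k+1}$. As $\delta\to0$, $M_k-Df(z_k)$ tends uniformly to $0$. For small $\delta$ and in an adapted metric, the stable blocks and the inverses of the unstable blocks therefore have norms at most some fixed $\lambda<1$. Summing geometric series, we see that $(\cl v)_k=v_{k+1}-M_kv_k$ defines an invertible operator on $\ell^\infty(\Z,\R^2)$, with $\|\cl^{-1}\|\le C$ for a constant $C$ independent of the pseudo-orbit.

In flat coordinates, $(z_k+v_k)$ is an orbit when $\cl v=R(v)$, where $R(v)_k=f(z_k+v_k)-z_{k+1}-M_kv_k$. We have $\|R(0)\|\le\delta$. After decreasing $\varepsilon$ and $\delta$, the map $R$ is $\frac1{2C}$-Lipschitz on the ball $\|v\|\le\varepsilon$, and $\delta\le\frac\varepsilon{2C}$. Then $\cl^{-1}R$ is a contraction of this ball into itself, and its fixed point gives the orbit.
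\end{proof}

\subsection{Construction of the horseshoe}

\begin{proposition}\label{PA}
If $A$ is infinite, chain transitive and totally disconnected, then every neighbourhood $V$ of $A$ contains a neighbourhood $U$ of $A$ such that $\Lambda(U)$ is a hyperbolic horseshoe for $f$.
\end{proposition}

\begin{proof}
Take $W$ as in (H2) and an expansivity constant $c$ for $\Lambda(W)$. Split $A$ into disjoint compact sets $A_1,\dots,A_m$ of diameter less than $c$. For a small $\varepsilon>0$, their closed $\varepsilon$-neighbourhoods $B_1,\dots,B_m$ are disjoint, lie in $V\cap W$ and have diameter less than $c$. On the compact set $\Lambda=\Lambda(B_1\cup\dots\cup B_m)$, define the itinerary $\iota(z)\in\{1,\dots,m\}^\Z$ by $f^k(z)\in B_{\iota(z)_k}$. The map $\iota$ is continuous, and it is injective by expansivity. So it conjugates $f_{|\Lambda}$ to the shift on $\iota(\Lambda)$.

Let $\delta$ correspond to $\varepsilon$ in Lemma \ref{LS}. As $\iota^{-1}$ is uniformly continuous, there is $n$ such that two points of $\Lambda$ whose itineraries agree on $[-n,n]$ are $\delta$-close. Let $X$ be the set of the sequences whose words of length $2n+2$ all occur in $\iota(A)$. It is the path space of a finite graph. The vertices are the words $w(z)=\iota(z)_{[-n,n]}$ and the edges are the words $\iota(z)_{[-n,n+1]}$, for $z\in A$; the edge given by $z$ goes from $w(z)$ to $w(f(z))$.

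The map $w$ is constant on all sufficiently small balls of $A$, so a sufficiently fine pseudo-orbit in $A$ gives a path in the graph. By chain transitivity, the graph is strongly connected. It is not a single cycle, because $X$ contains the infinite set $\iota(A)$.

Every $\omega\in X$ is an itinerary. Indeed, for each $k$ choose $z_k\in A$ with $\iota(z_k)_{[-n,n+1]}=\omega_{[k-n,k+n+1]}$. Then $w(f(z_k))=w(z_{k+1})$, so $(z_k)$ is a $\delta$-pseudo-orbit. Since $z_k\in A_{\omega_k}$, the point $z$ given by Lemma \ref{LS} satisfies $f^k(z)\in B_{\omega_k}$ for all $k$.

Hence $\iota^{-1}(X)$ is a horseshoe, and it is hyperbolic because it lies in $\Lambda(W)$. By the definition of $X$, it is equal to $\Lambda(U)$, where
$$U=\bigcup_{z\in A}\ \bigcap_{k=-n}^{n+1}f^{-k}\big(B_{\iota(z)_k}\big).$$
This set is a neighbourhood of $A$ and is contained in $V$.
\end{proof}

\end{document}
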